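# Gradient Tracking for Shot-optimal Optimization in Variational Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of a variational quantum algorithm is largely the number of measurements (shots) that its optimizer consumes. The Rosalin optimizer lowers this cost by sampling the terms of $H=\sum_i c_ih_i$ with probabilities proportional to $|c_i|$, but it re-estimates the gradient at every step. We apply operator sampling instead to the *change* in the gradient. For $d$ parameters, initial energy error $\Delta$ and $M=\sum_i|c_i|$, the resulting optimizer descends to a point where every partial derivative is at most $\delta\le\Delta$ in magnitude, using $\tilde O(dM^2\Delta/\delta^3)$ shots. The standard guarantee for stochastic gradient descent scales as $\delta^{-4}$. Our main result is that both exponents in the new bound are optimal. At high precision, every optimizer that accesses the circuit only through shots needs $\tilde\Omega(dM^2\Delta/\delta^3)$ of them, even to bring the root-mean-square partial derivative below $\delta$. In that regime, the shot complexity of descending to Euclidean gradient norm $\epsilon$ is therefore $\tilde\Theta(d^{5/2}M^2\Delta/\epsilon^3)$.

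## I. Introduction

The variational quantum eigensolver [1] and its relatives use a quantum computer to estimate a cost $C(\boldsymbol\theta)=\langle H\rangle$ and a classical computer to lower it. The Hamiltonian is a sum of directly measurable operators,

$$H=\sum_{i=1}^N c_ih_i,\qquad \|h_i\|=1,\qquad M=\sum_{i=1}^N|c_i|. \tag{1}$$

Each run of the circuit returns one random outcome. Applications that demand high precision, such as chemistry, therefore depend on how well the optimizer spends its shots.

Arrasmith, Cincio, Somma and Coles [2] addressed this with Rosalin, which joins weighted random sampling (WRS) of the $h_i$ to the adaptive shot rule of iCANS [3]. Related sampling schemes appear in Refs. [4,5]. The evidence for Rosalin's overall efficiency is numerical. Later methods come with convergence theorems, including gCANS [6], random coordinate descent [7] and the forward-gradient family behind QUIVER [8]. All are forms of stochastic gradient descent (SGD). On a general nonconvex landscape, the standard SGD guarantee for reaching gradient norm $\epsilon$ scales as $\epsilon^{-4}$ [9].

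In classical optimization, recursive variance reduction improves this to $\epsilon^{-3}$ by evaluating two nearby points with the same noise [10]. Nguyen, Mukherjee and Phan [11] recently brought this idea to variational circuits and stated a complexity of $O(\max\{d/\epsilon^2,\sqrt d/\epsilon^3\})$. That figure counts evaluations of $C$ and absorbs a Lipschitz constant that they bound by $d^2\|H\|$. It is not a bound on shots, whose noise cannot be shared between circuits.

The closest classical work is that of Arjevani *et al.* [12], who reach $\epsilon^{-3}$ without shared noise by using stochastic Hessian-vector products. Their matching lower bound uses a specially designed derivative oracle and a dimension that grows polynomially in $1/\epsilon$. It does not apply to circuits, whose landscapes are bounded trigonometric polynomials.

Known lower bounds for circuits concern a family of convex problems [5], the estimation of one gradient [8], or the certification of gate updates [13]. To our knowledge, the number of shots needed for a whole nonconvex optimization has remained open.

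Here we determine this number at high precision, up to logarithms. We first give an optimizer, Rosita (Random Operator Sampling with Incremental TrAcking), that combines WRS with the recursive idea of Refs. [10,12]. We then prove that no optimizer can improve its exponent in either the precision or the number of parameters.

## II. Results

### A. Counting Shots

Each of the $d$ parameters enters one gate $e^{-i\theta_jP_j/2}$, where $P_j$ is a Pauli product. The rest of the circuit consists of arbitrary fixed channels. These may include parameter-independent noise, in which case $C$ is the noisy cost. It follows that $|C|\le M$ and that, in any one parameter, $C$ is a linear combination of $1$, $\cos\theta_j$ and $\sin\theta_j$.

In one *shot*, the optimizer chooses $\boldsymbol\theta$ and $i$ and receives the outcome $r\in[-1,1]$ of measuring $h_i$. WRS [2] draws $i$ with probability $|c_i|/M$ and returns

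$$\widehat E(\boldsymbol\theta)=M\,\mathrm{sgn}(c_i)\,r .$$

This has mean $C(\boldsymbol\theta)$ and magnitude at most $M$.

The optimizer is given a starting point $\boldsymbol\theta_0$ and a number $\Delta\le 2M$ with $C(\boldsymbol\theta_0)-\min C\le\Delta$. Its task is to find $\boldsymbol\theta$ such that

$$C(\boldsymbol\theta)\le C(\boldsymbol\theta_0),\qquad \|\nabla C(\boldsymbol\theta)\|_\infty\le\delta. \tag{2}$$

The first condition rules out answering with a maximum or a high plateau. The second implies $\|\nabla C\|\le\epsilon$ for $\epsilon=\delta\sqrt d$. Unlabelled vector norms are Euclidean, and tildes on asymptotic symbols hide powers of logarithms.

### B. Estimation Strategies

#### 1. Estimating the Gradient Afresh

Let $w=\pm1$ be a uniformly random sign and $\boldsymbol e_j$ the $j$th basis vector. Sampling the parameter-shift rule [4,14] gives the single-shot estimator

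$$\widehat g_j(\boldsymbol\theta)=w\,\widehat E\big(\boldsymbol\theta+\tfrac{w\pi}{2}\boldsymbol e_j\big), \tag{3}$$

whose mean is $\partial_jC$.

This provides our baseline. Since $|\partial_j^2C|\le M$, the update $\theta_j\leftarrow\theta_j-\alpha\widehat g_j$ with $j$ uniformly random changes $C$ in expectation by at most

$$-\alpha\|\nabla C\|^2/d+\alpha^2M^3/2 .$$

Take $\alpha=\epsilon^2/(dM^3)$. After $O(d^2M^3\Delta/\epsilon^4)$ shots, a randomly chosen iterate has $\mathrm E\|\nabla C\|^2\le\epsilon^2$.

#### 2. Estimating the Change in the Gradient

A short step barely changes the gradient, but the difference of two estimates (3) carries the full shot noise. The sinusoidal dependence on each angle gives a better estimator. For a step $t$ in parameter $\ell$, draw a second independent sign $w'$ and set

$$\widehat U_j(\boldsymbol\theta,\ell,t)=2w'\sin(t/2)\;\widehat g_j\big(\boldsymbol\theta+\tfrac{t+w'\pi}{2}\boldsymbol e_\ell\big). \tag{4}$$

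**Proposition 1.** *The estimator $\widehat U_j$ uses one shot and satisfies*

$$\mathrm E[\widehat U_j]=\partial_jC(\boldsymbol\theta+t\boldsymbol e_\ell)-\partial_jC(\boldsymbol\theta),\qquad|\widehat U_j|\le M|t|.$$

The proof is in Sec. IV A. Equation (4) is a finite-step version of the second-order shift rule [15]. It plays the role of the Hessian integral of Ref. [12], without the discretization bias.

### C. The Rosita Method

Rosita stores an estimate of the whole gradient and steps along its largest component, which is the Gauss–Southwell rule [16]. It then corrects the stored estimate using (4). For $0<\delta\le M$ and failure probability $p_{\rm f}\le1/2$, let

$$q=\Big\lceil\frac{2M}{\delta}\Big\rceil,\qquad m_{\max}=\Big\lceil\frac{4q\Delta}{\delta}\Big\rceil,\qquad s=\Big\lceil\frac{32M}{\delta}\ln\frac{2d(m_{\max}+1)}{p_{\rm f}}\Big\rceil .$$

> **Algorithm 1 (Rosita).** Set $\boldsymbol\theta\leftarrow\boldsymbol\theta_0$. For $m=0,1,\dots,m_{\max}$:
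>
> 1. If $q$ divides $m$, reset each $g_j$ to the mean of $qs$ samples of $\widehat g_j(\boldsymbol\theta)$.
> 2. Choose $\ell$ maximizing $|g_\ell|$. If $|g_\ell|\le3\delta/4$ or $m=m_{\max}$, return $\boldsymbol\theta$.
> 3. Set $t\leftarrow-\mathrm{sgn}(g_\ell)/q$.
> 4. Add to each $g_j$ the mean of $s$ samples of $\widehat U_j(\boldsymbol\theta,\ell,t)$.
> 5. Set $\theta_\ell\leftarrow\theta_\ell+t$.

**Proposition 2.** *With probability at least $1-p_{\rm f}$, every step of Rosita lowers $C$ and the output satisfies (2). The number of shots never exceeds*

$$ds(q+2m_{\max})=O\!\left(\frac{dM^2}{\delta^2}\Big(1+\frac\Delta\delta\Big)\ln\frac{dM}{p_{\rm f}\,\delta}\right). \tag{5}$$

*Suppose also that $\|\nabla C\|^2\ge2\mu_{\rm PL}(C-\min C)$ wherever $C\le C(\boldsymbol\theta_0)$. Then restarting Rosita with decreasing $\delta$ reaches energy error $\mathcal E$, with probability at least $1-p_{\rm f}$, in a number of shots*

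$$\tilde O\!\left(\frac{d^2M^2}{\mu_{\rm PL}\,\mathcal E}+\frac{d^{5/2}M^2}{\mu_{\rm PL}^{3/2}\,\mathcal E^{1/2}}\right). \tag{6}$$

The proof is in Sec. IV B.

The extra hypothesis is the local Polyak–Łojasiewicz condition used by Ding *et al.* [7]. Their leading term is $\tilde O(L_{\rm avg}\sigma^2d^2/(\mu_{\rm PL}^2\mathcal E))$, where $\sigma\le M$ is the single-shot noise and $L_{\rm avg}$ is the mean coordinate smoothness constant. For $\sigma\sim M$, the leading term of (6) removes the factor $L_{\rm avg}/\mu_{\rm PL}$, which is large on ill-conditioned landscapes.

### D. A Limit on Every Optimizer

Now allow any adaptive, randomized optimizer with unlimited classical computation. It may take shots anywhere in parameter space, but it learns about the fixed channels only through those shots. Some such black-box restriction is necessary, since otherwise the optimizer could simulate the circuit and take no shots [5].

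**Proposition 3.** *There is an absolute constant $A$ with the following property. Let $H=\sum_ic_iZ_i$ with any coefficients, put $L=\ln(M/\delta)$, and suppose that*

$$d\ge2,\qquad L^A\le d\le(M/\delta)^{1/A},\qquad L^A\delta\le\Delta\le M .$$

*Consider an optimizer that takes at most $S$ shots. Suppose that, for every $d$-parameter circuit and starting point with $C(\boldsymbol\theta_0)-\min C\le\Delta$, it returns with probability at least $1/2$ a point satisfying*

$$C(\boldsymbol\theta)\le C(\boldsymbol\theta_0)+M/L^A,\qquad\|\nabla C(\boldsymbol\theta)\|\le\delta\sqrt d. \tag{7}$$

*Then*

$$S\ge\frac{d^{\,1-\gamma}M^2\Delta}{L^A\,\delta^3},\qquad\text{where}\quad\gamma=\frac{A\ln d}{L}. \tag{8}$$

The proof occupies Secs. IV C–F.

Condition (7) is weaker than (2), so Propositions 2 and 3 bound the same tasks from both sides. Within the stated range, they match up to logarithms whenever $\ln^2d\le L$, because then $d^\gamma\le e^A$. For any fixed $c>0$, they match up to logarithms and a factor $d^c$ once $\delta/M\le d^{-A/c}$.

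Consequently, with $M=\Delta=1$ and any $c>0$, no optimizer can guarantee $\tilde O(d^{1-c}/\delta^3)$ shots, and none can guarantee $\mathrm{poly}(d)/\delta^{3-c}$ shots.

The hard landscape is a descending chain of about $\Delta/\delta$ hidden rooms. The exit from each room is too small to find by searching. Its location is encoded in the local gradient, and decoding it takes nearly as many shots as estimating the whole gradient, about $dM^2/\delta^2$.

### E. Comparison of Shot Counts

The table omits constants and logarithms and assumes $\Delta\ge\delta$.

| Method | $\lVert\nabla C\rVert_\infty\le\delta$ | $\lVert\nabla C\rVert\le\epsilon$ |
|---|---|---|
| Fresh WRS gradients | $dM^3\Delta/\delta^4$ | $d^2M^3\Delta/\epsilon^4$ |
| Rosita | $dM^2\Delta/\delta^3$ | $d^{5/2}M^2\Delta/\epsilon^3$ |
| Lower bound | $d^{1-\gamma}M^2\Delta/\delta^3$ | $d^{5/2-\gamma}M^2\Delta/\epsilon^3$ |

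In the first row, the left entry is Algorithm 1 with a reset at every step, and the right entry is the SGD baseline of Sec. II B. Tracking saves a factor $M/\delta$ in the maximum norm. In the Euclidean norm it saves a factor $M/(\epsilon\sqrt d)$, so it wins once $\epsilon\ll M/\sqrt d$.

## III. Discussion

Operator sampling makes the cost of an estimate independent of the number of terms in $H$. Applying it to gradient increments also removes the need to pay that cost in full at every step. Proposition 3 shows that, at high precision, no further polynomial saving is available in the worst case. This covers adaptive shot rules, momentum, surrogate models and Bayesian methods. Measuring commuting terms together does not evade the bound either, because all terms in the hard instances report the same bit.

The upper bound owes its mechanism to Refs. [10,12]. The leading term of Ref. [12] is $\Delta\sigma_1\sigma_2/\epsilon^3$, where $\sigma_1$ and $\sigma_2$ are the gradient and Hessian noise levels. Inserting the values $\sigma_1\sim dM$ and $\sigma_2\sim d^{3/2}M$ for sampled gradients and Hessian-vector products gives the same Euclidean scaling as ours. Rosita adds exactly unbiased increments, monotone descent, and control of every partial derivative at that cost. The principal new result is that this scaling cannot be beaten.

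Several limits should be noted. We report no simulations, and we do not claim that Rosita beats a tuned Rosalin on a given molecule. We count shots and ignore the cost of switching circuits. The hard circuits are artificial, and the constant $A$ is large. The lower bound does not cover inserting new gates into the circuit or coherent access such as amplitude estimation. Finally, the optimal shot count at low precision, $d>(M/\delta)^{1/A}$, remains open. Some condition on the precision is unavoidable, because for $\epsilon\gg M/\sqrt d$ the SGD baseline is smaller than $d^{5/2}M^2\Delta/\epsilon^3$.

## IV. Methods

### A. Proof of Prop. 1

Every linear combination $\varphi$ of $1$, $\cos\theta$ and $\sin\theta$ satisfies

$$\varphi(\theta+t)-\varphi(\theta)=\sin(t/2)\Big[\varphi\big(\theta+\tfrac{t+\pi}2\big)-\varphi\big(\theta+\tfrac{t-\pi}2\big)\Big],$$

as one checks on the three basis functions. As a function of $\theta_\ell$, the derivative $\partial_jC$ has this form, including when $j=\ell$. The right side is then the mean of (4). The bound follows from $|\widehat g_j|\le M$ and $2|\sin(t/2)|\le|t|$. ∎

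### B. Proof of Prop. 2

Fix $j$ and $m$, and consider the error $g_j-\partial_jC$ at line 2. By Prop. 1, it is a sum of at most $2qs$ martingale differences, one for each shot spent on $g_j$ in or after the last reset. (Set the differences to zero once the algorithm has returned.) Given the past, each lies in an interval of length $2M/(qs)$. The Azuma–Hoeffding inequality gives

$$\Pr\big[|g_j-\partial_jC|>\delta/4\big]\le2e^{-\delta^2qs/(64M^2)}\le\frac{p_{\rm f}}{d(m_{\max}+1)} .$$

With probability at least $1-p_{\rm f}$, all errors are therefore at most $\delta/4$. Assume this.

If $|g_\ell|\le3\delta/4$, then $\|\nabla C\|_\infty\le\delta$. Otherwise $\partial_\ell C$ has the sign of $g_\ell$ and magnitude above $\delta/2$. The step then lowers $C$ by more than

$$\frac{\delta}{2q}-\frac{M}{2q^2}\ge\frac{\delta}{4q}.$$

Taking $m_{\max}$ such steps would lower $C$ by more than $\Delta$, so the gradient test succeeds first. Resets use at most $dqs(1+m_{\max}/q)$ shots and corrections use at most $ds\,m_{\max}$. This proves (5).

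For (6), put $\Delta_i=2^{-i}\Delta$. In round $i\ge1$, run Rosita from the previous output with gap bound $\Delta_{i-1}$ and tolerance $\delta_i=(2\mu_{\rm PL}\Delta_i/d)^{1/2}$. The output has energy error at most $d\delta_i^2/(2\mu_{\rm PL})=\Delta_i$. Rounds with $\delta_i>M$ can be skipped, since $\|\nabla C\|_\infty\le M$ always holds. Divide $p_{\rm f}$ among the $\lceil\log_2(\Delta/\mathcal E)\rceil$ rounds and sum (5). ∎

### C. Hiding a Bit in a Gradient

Let $\mathbb B$ be the unit ball of $\mathbb R^n$. A *probe* of strength $\omega$ of an unknown $u\in\mathbb B$ chooses $v\in\mathbb B$ and returns $r=\pm1$ with mean $\omega\,v\cdot u$. The norm of a multilinear form is its maximum over unit vectors. Let $\mu_0$ have density proportional to $e^{-n\|u\|^2/2}$ on $\mathbb B$. For an integer $D$, put

$$\kappa=1/(8D),\qquad\zeta=10^{-3}.$$

**Lemma 1.** *Let $n$ exceed a suitable absolute constant, $40\le D\le n^{1/8}$, and $e^{-n}\le\omega\le n^{-3}$. There are a $D$-linear form $\Phi$ on $\mathbb R^n$ of norm at most 1 and distributions $\mu_\pm$ on $\mathbb B$ such that:*

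*(i) If $u\sim\mu_\pm$, then $|\Phi(u,\dots,u)\mp\kappa|\le\zeta\kappa$.*

*(ii) For any adaptive procedure making $S'\le n^2/\omega^2$ probes, the transcripts under $\mu_\pm$ and under $\mu_0$ differ in total variation by at most*

$$8S'\omega^2n^{-2+20/D}+O(1/n).$$

The lemma is inspired by Forrelation [17], in which a bounded low-degree polynomial is hard to estimate from coordinate queries. Its proof uses the second-moment calculation for spiked tensors [18] and a convexity argument of Talagrand [19].

We use four standard facts [20]. In them, $G$ is a standard Gaussian vector.

- A probability density equal to $e^{-n\|u\|^2/2}$ times a log-concave function, with mean $m$, satisfies $\mathrm Ee^{v\cdot(u-m)}\le e^{\|v\|^2/2n}$. In particular, its covariance is at most $I/n$.
- $\mathrm{Var}\,Z(G)\le\mathrm E\|\nabla Z(G)\|^2$ (Poincaré).
- If a set has Gaussian measure at least $1/2$, then $G$ lies farther than $a$ from it with probability at most $e^{-a^2/2}$.
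- Of two centered Gaussian processes, one whose mean-square increments are all no larger has no larger expected supremum (Sudakov–Fernique).

*Proof.* By fixing the procedure's random seed, we may take it to be deterministic.

**Step 1: posterior means move slowly.** Under the prior $\mu_0$, a transcript $\tau=(v_j,r_j)_j$ gives the posterior

$$\mu_\tau\propto\mu_0\prod_j(1+\omega r_jv_j\cdot u).$$

The product is log-concave, so the first fact applies. Let $m_\tau$ and $\Sigma_\tau$ be the posterior mean and covariance. One more probe changes the mean by

$$\omega r\,\Sigma_\tau v/(1+\omega r\,v\cdot m_\tau),$$

whose squared norm is at most $2\omega^2/n^2$. The means form a martingale starting at zero, so $\mathrm E\|m_\tau\|^2\le2S'\omega^2/n^2$.

Call a transcript of length at most $n^2/\omega^2$ *balanced* if $\|m_\tau\|\le\beta:=\frac12n^{-10/D}$. Markov's inequality gives

$$\Pr\nolimits_{\mu_0}[\tau\text{ is not balanced}]\le8S'\omega^2n^{-2+20/D}. \tag{9}$$

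**Step 2: a random tilt is invisible to one balanced transcript.** Let $G$ be an order-$D$ array of independent standard Gaussians. Put $G(u)=\langle G,u^{\otimes D}\rangle$ and $\lambda=\sqrt n/4$, and define

$$\psi_\pm(u)=\exp\!\big(\pm\lambda G(u)-\tfrac12\lambda^2\|u\|^{2D}\big),\qquad Z_\pm(\tau)=\int\psi_\pm\,d\mu_\tau .$$

As a function of $G$, each $Z=Z_\pm(\tau)$ is convex with mean 1. With $u,u'$ drawn independently from $\mu_\tau$,

$$\mathrm E_G\|\nabla Z\|^2=\lambda^2\,\mathrm E\big[(u\cdot u')^De^{\lambda^2(u\cdot u')^D}\big].$$

Let $\tau$ be balanced. Pairs with $|u\cdot u'|\le2\beta$ contribute at most $2n^{-10}$ to the last expectation. For $a\ge2\beta$, the first fact gives

$$\Pr[|u\cdot u'|>a]\le\Pr[|(u-m_\tau)\cdot u'|>a/2]\le2e^{-na^2/8}.$$

The integrand is at most $e^{n(u\cdot u')^2/16}$, so the remaining pairs contribute at most $4e^{-n\beta^2/4}\le4e^{-\sqrt n/16}$. Hence

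$$\mathrm{Var}\,Z\le\mathrm E\|\nabla Z\|^2\le n^{-9}. \tag{10}$$

By (10), the set of arrays with $Z\ge1-n^{-4}$ and $\|\nabla Z\|\le n^{-4}$ has measure at least $1/2$. Except with probability $e^{-n^4/2}$, the array $G$ lies within distance $n^2$ of this set. Convexity then gives $Z\ge1-2n^{-2}$.

**Step 3: all balanced transcripts at once.** The log-likelihood of $\tau$ equals

$$\omega\sum_jr_jv_j\cdot u-\tfrac12\omega^2\sum_j(v_j\cdot u)^2+O(1/n),$$

since the cubic remainders sum to $O(n^2\omega)$. This quadratic in $u$ has at most $n^2+n$ coefficients, each of magnitude at most $n^2/\omega$.

Rounding the coefficients to multiples of $n^{-3}$ sorts all possible transcripts into $e^{O(n^3)}$ classes, which do not depend on $G$. Within a class, posterior densities agree up to a factor $1+O(1/n)$. Apply Step 2 to one balanced member of each class that has one. A union bound shows that, with probability $1-o(1)$,

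$$Z_\pm(\tau)\ge1-O(1/n)\quad\text{for every balanced }\tau. \tag{11}$$

**Step 4: choosing $G$.** We need three more properties.

First, (10) for the empty transcript shows that $\psi_\pm\mu_0$ has total mass $1+O(1/n)$ with probability $1-o(1)$.

Second, tilting the law of $G$ by $\psi_\pm(u)$ makes $G(u)$ normal with mean $\pm\lambda\|u\|^{2D}$ and variance at most 1. A chi-square tail bound gives $\|u\|^2\ge1-n^{-1/4}$, and so $\|u\|^{2D}\ge1-n^{-1/8}$, outside $\mu_0$-measure $e^{-\Omega(\sqrt n)}$. The set

$$\{u:|G(u)\mp\lambda|>\zeta\lambda\}$$

thus has expected $\psi_\pm\mu_0$-mass $e^{-\Omega(\sqrt n)}$. Its mass is at most $1/n$ with probability $1-o(1)$.

Third, unit vectors satisfy $1-\prod_iv_i\cdot v_i'\le\sum_i(1-v_i\cdot v_i')$. Sudakov–Fernique comparison with a sum of $D$ independent Gaussian linear forms bounds the expected norm of the form $G$ by $D\sqrt n$. Its norm is therefore at most $2D\sqrt n$ with probability at least $1/2$.

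Fix a $G$ with these three properties and (11). Let $\Phi=G/(2D\sqrt n)$, and let $\mu_\pm$ be the normalized restriction of $\psi_\pm\mu_0$ to $\{|G(u)\mp\lambda|\le\zeta\lambda\}$. Then (i) holds.

The restriction and normalization change $\psi_\pm\mu_0$ by $O(1/n)$ in total variation. Under $\psi_\pm\mu_0$, the weight of a transcript is $Z_\pm(\tau)$ times its probability under $\mu_0$. Claim (ii) now follows from (9) and (11). ∎

### D. The Hard Circuits

We place copies of Lemma 1 along a hidden path, a device familiar from lower bounds for local search and stationary points [21]. Rescale so that $M=1$.

**Parameters.** Choose a large constant $A_0$, and then a much larger $A$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend on neither. The hypotheses give $L\ge A\ln2\ge A_0$. Set

$$D=\Big\lfloor\frac{L}{4\ln d}\Big\rfloor,\quad k=\lceil A_0L\rceil,\quad\Lambda=A_0D^2,\quad\Gamma=8\Lambda kD,\quad K=\lceil A_0kL\Lambda^2\rceil,$$

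$$n=\Big\lfloor\frac{d}{(K+1)k(D+1)}\Big\rfloor,\qquad\eta=\frac{20\delta}{\zeta\kappa}\sqrt{\frac{d(K+1)}n},\qquad\omega=\eta\Lambda kD\sqrt n,$$

$$\xi=\frac1{200kK\Lambda^2},\qquad T=\Big\lfloor\frac{\xi\Delta}{\eta\Gamma}\Big\rfloor-2 .$$

The quantities $D$, $k$, $\Lambda$, $\Gamma$, $K$, $d/n$, $\eta/\delta$ and $1/\xi$ are all $L^{O(1)}$. Hence $n,T\ge L^{A-O(1)}$. We also have $T\le e^L$, $n\le e^{L/A}$ and $D\ge A/4-1$, so Lemma 1 applies. Fix its $\Phi$ and $\mu_\pm$.

**Hidden data.** Let $\sigma_0=(1,\dots,1)\in\{\pm1\}^k$. Obtain $\sigma_{t+1}$ from $\sigma_t$ by flipping each sign independently with probability $1/4$. For $0\le t\le T$, define

$$p_t=\sigma_t/\sqrt k,\qquad\rho_t(y)=\|y-p_t\|^2,\qquad B_t=\{y:\rho_t(y)\le0.36\}.$$

We call $B_t$ room $t$. For $t<T$ and $1\le a\le k$, independently draw $u_{t,a}$ from $\mu_+$ or $\mu_-$ according to the sign $\sigma_{t+1,a}$. Put $u_{T,a}=0$. The vectors $u_t=(u_{t,a})_a$ thus encode the center of the next room.

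Call the path *regular* if $|p_t\cdot p_{t'}-2^{-|t-t'|}|\le10^{-3}$ for all $t,t'$. By Hoeffding's inequality and a union bound, this has probability at least $0.99$.

On a regular path, consecutive centers have squared distance within $0.002$ of 1. All other pairs have squared distance above $1.44$, so only consecutive rooms intersect. We assume regularity until Sec. IV F.

**Registers.** Angles are taken modulo $2\pi$ and represented in $(-\pi,\pi]$. Let $z=(y,x)$, where $y$ consists of $k$ angles and $x$ consists of blocks $x_{a,i}$ of $n$ angles each, for $a\le k$ and $i\le D$. The circuit holds $z$ and $K$ further registers $z^1,\dots,z^K$ of the same shape, which we call copies.

Each angle $\phi$ is stored in one qubit, in the state $|\phi\rangle=\cos\frac\phi2|0\rangle+\sin\frac\phi2|1\rangle$. An $x$-type qubit is prepared by one $Y$ rotation. A $y$-type qubit is prepared by $n$ successive $Y$ rotations, whose parameters add. This uses $(K+1)k(D+1)n\le d$ independent parameters. Any others act on a discarded qubit.

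Measure every qubit of the copies with the POVM $|\phi\rangle\langle\phi|\,d\phi/\pi$. The outcome $\phi_j^c$ from qubit $j$ of copy $c$ has density $[1+\cos(\phi_j^c-z_j^c)]/2\pi$. Define $\hat z=(\hat y,\hat x)$ by

$$\hat z_j=\arg\sum_{c=1}^Ke^{i\phi_j^c}.$$

**Building blocks.** For any vector of angles $x$, let $\Pi(x)=\prod_j\cos^2(x_j/2)$. For a single block $x$, let

$$\nu(x)=2n\sum_j(1-\cos x_j),\qquad b_j(x)=\sqrt n\,\sin x_j\prod_{j'\ne j}\cos^2(x_{j'}/2).$$

Write $X=\sqrt n\,x$ and $J=\partial b/\partial X$. Then

$$\|b\|\le\sqrt n,\qquad\|J\|\le1,\qquad\|b\|^2\le\nu\le\|X\|^2. \tag{12}$$

To see the first two bounds, let $|u\rangle=\sum_ju_j|1_j\rangle$, where $|1_j\rangle$ has only qubit $j$ excited. Then $u\cdot b/\sqrt n$ is the expectation of $|0\cdots0\rangle\langle u|+\text{h.c.}$, an operator of norm $\|u\|$. Moreover, the derivative of the product state along a direction $v$ has norm $\|v\|/2$. The third bound follows from $\sin^2x_j\le2(1-\cos x_j)\le x_j^2$.

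With $t_j=\tan(x_j/2)$, we have $b_j=2\sqrt n\,\Pi t_j$ and $J_{jj'}=\Pi\,[\delta_{jj'}(1+t_j^2)-2t_jt_{j'}]$. Hence, in norm,

$$b=X+O(1/n),\qquad J=I+O(1/n)\qquad\text{when }\|X\|\le2. \tag{13}$$

**The cost.** Let $\mathrm{clip}$ truncate a number to $[0,1]$. Define two walls and a weight for each room:

$$W(y)=\mathrm{clip}\frac{\min_t\rho_t-0.30}{0.03},\qquad V(x)=\mathrm{clip}(4\|x\|_\infty-1),$$

$$\chi_t(y)=\mathrm{clip}\Big(\tfrac12+50\big[\min\{0.35,\min_{t'\ne t}\rho_{t'}\}-\rho_t\big]\Big).$$

These functions are $O(1)$-Lipschitz on the torus. Each $\chi_t$ vanishes outside $B_t$, and $\sum_t\chi_t\le1$. At a point outside $B_t$, deleting $p_t$ from the path changes neither $W$ nor the other weights.

Next put

$$f_a(x)=\frac{\Phi\big(b(x_{a,1}),\dots,b(x_{a,D})\big)}{\sqrt k},\qquad Q_a(x)=\prod_{i=1}^D\frac{1+\nu(x_{a,i})}2,$$

$$R_t(y,x)=-\Gamma t+\frac\kappa2\|y\|^2-y\cdot f(x)+\sum_aQ_a(x)+\Lambda\sum_{a,i}\Big[\frac{\nu(x_{a,i})}2-u_{t,a}\cdot b(x_{a,i})\Big].$$

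The last term pulls $X_{a,i}$ toward $u_{t,a}$. The vector $f$ then decodes $\kappa p_{t+1}$ and pulls $y$ toward the next room. Finally, define

$$F(\hat z,x)=W(\hat y)+V(\hat x)+\eta\sum_t\chi_t(\hat y)R_t(\hat y,x),$$

$$C(\boldsymbol\theta)=\frac{P+\mathrm E\,F(\hat z,x)}{10},\qquad P=\frac1K\sum_{c=1}^K\big[1-\Pi(z^c-z)\big]. \tag{14}$$

The penalty $P$ keeps the copies close to $z$. The starting point $\boldsymbol\theta_0$ sets all registers to $(p_0,0)$.

**Realization.** For fixed $\hat y\in B_t$, the function $R_t$ is a linear combination of products of expectation values on disjoint blocks. The observables for $\nu$ and $b_j$ have norms $4n^2$ and $\sqrt n$, and $\Phi$ has $n^D$ entries of magnitude at most 1. So $R_t$ is the expectation of an observable of norm at most $\Gamma T+L^{O(1)}d^{2D}$. Since $d^{2D}\le e^{L/2}$, this is at most $1/\eta$.

For fixed $\hat z$, the observable for $F$ therefore has norm at most 3. The same estimates show that $F$ is $O(1)$-Lipschitz. Integrating over the POVM preserves the norm bound. Also, $\Pi(z^c-z)$ is the expectation of a swap.

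It follows that $C=\langle\mathcal O\rangle$ for a fixed observable with $\|\mathcal O\|\le1/2$. The circuit ends with a fixed channel that measures the POVM $(I\pm\mathcal O)/2$, obtains $r=\pm1$, and sets each output qubit to $Z_i=\mathrm{sgn}(c_i)\,r$. Then $\langle H\rangle=C$, and a shot reveals one bit of mean $C$.

**Low-energy points.** Suppose $P\le2\xi$. Then $|z_j^c-z_j|\le\pi/(10\Lambda\sqrt k)$ for all $c$ and $j$. Since $\mathrm Ee^{i\phi_j^c}=\frac12e^{iz_j^c}$, Hoeffding's inequality shows that the event

$$\mathcal G=\big\{\|\hat z-z\|_\infty\le1/(\Lambda\sqrt k)\big\}$$

fails with probability at most $4d\,e^{-\Omega(K/k\Lambda^2)}\le e^{-3L}$.

By (12), $Q_a\ge|y_af_a|$ for $y$ in any room, and $\nu/2-u\cdot b\ge-1/2$. Therefore $F\ge W+V-\eta\Gamma(T+1)$ everywhere.

At $\boldsymbol\theta_0$ we have $P=0$. On $\mathcal G$ we also have $W=V=0$, $\chi_0=1$ and $R_0\le\Gamma/2$. Thus $10\,C(\boldsymbol\theta_0)\le\eta\Gamma$.

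Because $\eta\Gamma(T+2)\le\xi\Delta$, these bounds give $C(\boldsymbol\theta_0)-\min C\le\Delta$. They also show that the first condition in (7) implies

$$P+\mathrm EW+\mathrm EV\le2\xi. \tag{15}$$

### E. Location of the Stationary Points

**Lemma 2.** *If $\boldsymbol\theta$ satisfies (7), then $\hat y\in B_T$ with probability at least $1-e^{-3L}$.*

*Proof.* Let $\mathcal N$ be the ball of radius $1/\Lambda$ about $y$. It contains $\hat y$ on $\mathcal G$, so it suffices to show $\mathcal N\subset B_T$.

By (15), some outcome in $\mathcal G$ has $W<1$ and $V<1$. Hence $\|x\|_\infty\le0.6$, and $\min_t\rho_t<0.34$ throughout $\mathcal N$.

In the region where $\min_t\rho_t<0.34$, the weights have a simple form. Define *door $c$* as the part of this region where $p_c$ and $p_{c+1}$ are the two nearest centers and $|\rho_c-\rho_{c+1}|\le0.01$. The doors are disjoint. In door $c$,

$$\chi_{c+1}=1-\chi_c=\tfrac12+50(\rho_c-\rho_{c+1}).$$

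Elsewhere in the region, the nearest center has weight 1. In both cases $\sum_t\chi_t=1$.

For $e=(e_y,e_X)$, shift $z$ and all its copies by $(e_y,e_X/\sqrt n)$. Spreading each $y$-shift equally over its $n$ rotations gives a parameter displacement of length $\sqrt{(K+1)/n}\,\|e\|$. The shift preserves both $P$ and the law of $\hat z-z$.

Write $\partial_e$ for the one-sided derivative along this shift and $\mathrm E'$ for expectation conditioned on $\mathcal G$. Since $F$ is Lipschitz and piecewise smooth, we may differentiate under the expectation. The gradient condition in (7) gives $\mathrm E[\partial_eF]\ge-\frac12\zeta\kappa\eta\|e\|$. The complement of $\mathcal G$ contributes only $O(e^{-3L})\|e\|$, so

$$\mathrm E'[\partial_eF]\ge-\zeta\kappa\eta\|e\|\quad\text{for every }e. \tag{16}$$

**Step 1: the $x$ register is small.** Put $\bar u_a=\sum_t\mathrm E'[\chi_t]\,u_{t,a}\in\mathbb B$ and $\bar y=\mathrm E'\hat y$. Fix $a$ and drop it from the block labels. The gradient of $\mathrm E'\sum_t\chi_tR_t$ with respect to $X_i$ is

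$$\Lambda\big(\tilde X_i-J_i^{\mathsf T}\bar u_a\big)+Q^{(i)}\tilde X_i-\frac{\bar y_a}{\sqrt k}J_i^{\mathsf T}\Phi^{(i)}. \tag{17}$$

Here $\tilde X_i=\sqrt n\sin x_i$ componentwise, and $Q^{(i)}$ is $Q_a$ without its $i$th factor. The vector $\Phi^{(i)}$ is $\Phi(b_1,\dots,b_D)$ with slot $i$ left open. By (12), the last term of (17) has norm at most $Q^{(i)}$.

Consider the two directions $e=-X_i$ and $e=\bar u_a-X_i$ in this block. On $\mathcal G$, neither moves a coordinate with $|\hat x_j|\ge1/4$ away from zero, so $\partial_eV\le0$. By (16), the inner product of (17) with either direction is at least $-\|e\|$.

Suppose $\|X_i\|>1+1/D$. We have $\tilde X_i\cdot X_i\ge\|X_i\|^2(1-\|x_i\|_\infty^2/6)$. Use $\|x_i\|_\infty\le0.6$ if $\|X_i\|\ge2$, and $\|x_i\|_\infty\le2/\sqrt n$ otherwise. In both cases,

$$\tilde X_i\cdot X_i/\|X_i\|\ge1+1/(2D).$$

The component of (17) along $X_i$ is then at least $\Lambda/(2D)>1$, which contradicts the bound for $e=-X_i$. So every block has $\|X_i\|\le1+1/D$.

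**Step 2: the $x$ register holds the hidden vector.** Step 1 gives $Q^{(i)}\le8$. By (13) and $n\ge\Lambda$, expression (17) equals $\Lambda(X_i-\bar u_a)+O(1)$. The direction $e=\bar u_a-X_i$ now gives $\|X_i-\bar u_a\|=O(1/\Lambda)$. By multilinearity,

$$\sqrt k\,f_a=\Phi(\bar u_a,\dots,\bar u_a)+O(D/\Lambda). \tag{18}$$

In particular, $\|f\|\le2$. Since every block has $\|b\|\le2$, we also get

$$R_{c+1}-R_c\le-\Gamma+4\Lambda kD=-\Gamma/2. \tag{19}$$

**Step 3: the $y$ register can descend.** As $\mathcal N$ is connected, one of two cases holds for some $t$:

- (a) $\mathcal N$ lies in the interior of door $t$.
- (b) $\chi_t=1$ somewhere in $\mathcal N$. Then $\chi_t\ge1-O(1/\Lambda)$ throughout $\mathcal N$, and $p_t$ is the nearest center there.

Case (b) with $t=T$ gives $\mathcal N\subset B_T$, as required. We show that every other case contradicts (16).

Let $y^*=p_t+0.53(p_{t+1}-p_t)$ and take $e=y^*-y$ in the $y$ register, so $\|e\|\le2$. For any $y'\in\mathcal N$, the point $y'+e$ is within $1/\Lambda$ of $y^*$. At that point,

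$$\rho_t\le0.29,\qquad\rho_{t+1}\le0.23,\qquad\rho_t-\rho_{t+1}\ge0.05,\qquad\rho_{t-1}-\rho_t\ge0.05. \tag{20}$$

The last inequality, needed only for $t\ge1$, holds because $B_{t+1}$ and $B_{t-1}$ are disjoint.

The center nearest to $y'$ is $p_t$ or $p_{t+1}$. If its squared distance is below $0.30$, then $W$ vanishes near $y'$. Otherwise (20) and convexity show that this distance decreases along $e$. Hence $\partial_eW\le0$.

If $y'$ lies in a door $c$, then $c\in\{t-1,t\}$. By (20), the affine function $\rho_c-\rho_{c+1}$ increases along $e$ at rate at least $0.04$. So $\partial_e\chi_{c+1}=-\partial_e\chi_c\ge0$, and this derivative is at least 2 in case (a). Outside the doors, the weights are locally constant. Using (19),

$$\frac{\partial_eF}\eta\le e\cdot(\kappa y'-f)-\begin{cases}\Gamma&\text{in case (a)},\\0&\text{in case (b)}.\end{cases}$$

In case (a), the right side is at most $8-\Gamma<-1$.

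In case (b), $\|\bar u_a-u_{t,a}\|=O(1/\Lambda)$. Equation (18) and Lemma 1(i) give

$$\|f-\kappa p_{t+1}\|\le\zeta\kappa+O(D/\Lambda)\le2\zeta\kappa .$$

Since $p_t$ is the nearest center, $\rho_{t+1}(y')\ge0.249$. Therefore

$$e\cdot(y'-p_{t+1})\le\tfrac12\big[\rho_{t+1}(y'+e)-\rho_{t+1}(y')\big]\le-0.009 .$$

Thus $\partial_eF/\eta\le-0.009\kappa+4\zeta\kappa=-0.005\kappa$.

Both cases contradict (16), which requires $\mathrm E'[\partial_eF]/\eta\ge-0.002\kappa$. ∎

### F. Proof of Prop. 3

Put

$$S_1=\Big\lfloor\frac{n^{2-20/D}}{200k\omega^2}\Big\rfloor\le e^{3L},$$

and suppose for contradiction that $S+1\le S_1(T-1)/2$.

Let the optimizer, once finished, keep taking shots at its output forever. By (14), a shot can be simulated by drawing $\hat z$ and then drawing a bit of mean $[P+F(\hat z,x)]/10$. Given $\boldsymbol\theta$, the law of $\hat z$ does not depend on the hidden data. Lemma 2 gives

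$$\Pr[\text{the path is regular and shot }S+1\text{ has }\hat y\in B_T]>0.4. \tag{21}$$

**Rooms cannot be guessed.** Given $p_{t-1}$, two independent draws of $p_t$ have mean squared distance $1.5$. If both lie within $0.6$ of a fixed point $y$, their squared distance is at most $1.44$. By Hoeffding's inequality, this has probability $e^{-\Omega(k)}$. Taking a square root,

$$\Pr[y\in B_t\mid p_0,\dots,p_{t-1}]\le e^{-10L}. \tag{22}$$

**A truncated experiment.** Keep a *level* $t$, initially 0. After drawing $\hat z$ for a shot, raise the level repeatedly as long as $t<T$ and either of the following holds:

- $\hat y\in B_{t+1}$;
- $S_1$ shots have already been answered at level $t$.

Then answer the shot using the function $F$ built from $p_0,\dots,p_t$ alone. To define this for irregular paths too, truncate the part of the mean that does not involve $u_t$ to $[-\frac12,\frac12]$. The truncation has no effect on regular paths.

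Say that a shot answered at level $t$ *jumps* if $\hat y\in B_{t'}$ for some $t'\ge t+2$. On a regular path, the truncated and true experiments can be coupled to agree until the first jump.

While the level is at most $t'-2$, the history depends only on $p_0,\dots,p_{t'-1}$, on $u_0,\dots,u_{t'-2}$, and on independent randomness. By (22), a jump occurs in the first $S+1$ shots with probability at most $(S+1)Te^{-10L}\le e^{-5L}$.

**Most levels take $S_1$ shots.** Condition on the history when level $t<T$ is entered, together with $p_0,\dots,p_t$ and $u_0,\dots,u_{t-1}$. The pair $(p_{t+1},u_t)$ still has its prior law given $p_t$.

At this level, the only unknown part of the mean of a shot is

$$-\frac{\eta\Lambda}{10}\chi_t(\hat y)\sum_{a,i}u_{t,a}\cdot b(x_{a,i})=\frac\omega{2k}\sum_av_a\cdot u_{t,a}.$$

The vectors $v_a$ are known, and $\|v_a\|\le1$ by (12). The shot can therefore be simulated with at most one probe. With probability $1/2$, probe $u_{t,a}$ along $v_a$ for a uniformly random $a$. Otherwise, toss a coin whose mean is twice the known part.

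Run this simulation for $S_1$ shots, ignoring visits to $B_{t+1}$. It agrees with the truncated experiment until the first such visit. For each fixed $p_{t+1}$, replace the laws of the $k$ vectors $u_{t,a}$ by $\mu_0$, one at a time. By Lemma 1(ii), this changes the joint law of $p_{t+1}$ and the simulated history by at most $0.04+O(k/n)$ in total variation.

After the replacement, the history is independent of $p_{t+1}$. By (22), it visits $B_{t+1}$ with probability at most $S_1e^{-10L}$. Hence level $t$ answers fewer than $S_1$ shots with probability at most $0.1$.

**Conclusion.** By Markov's inequality, with probability at least $0.8$, half or more of the levels $0,\dots,T-2$ answer $S_1$ shots each. Shot $S+1$ is then answered at a level no higher than $T-2$, so it can have $\hat y\in B_T$ only by jumping. The probability in (21) is thus at most $0.2+e^{-5L}$, a contradiction.

We conclude that

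$$S>\frac{S_1(T-1)}2-1\ge\frac{d^{\,1-20/D}\,\Delta}{L^{O(1)}\,\delta^3}.$$

Finally, $20/D\le160\ln d/L\le\gamma$. Taking $A$ large enough and restoring $M$ gives (8). ∎
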